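\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{V_k(\F^n)}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\begin{document}

\title[Small triangulations of $V_k(\F^n)/H$]{Polynomial triangulations of
Stiefel manifolds and tight bounds for the quotients $V_k(\F^n)/H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many vertices are needed to triangulate the real, complex or
quaternionic Stiefel manifold $\st$ and its quotients by finite groups.  We
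prove that for each fixed $k$ the manifold $\st$ has a combinatorial
triangulation with polynomially many vertices.  We also show that this fails
for its quotient by any nontrivial finite group of $k\times k$ unitary
matrices, where the minimum is always $\exp(n^{1/2+o(1)})$.  In particular,
this gives the growth exponent for the manifold of flags
$W_1\subset\cdots\subset W_k\subset\R^n$ with $\dim W_i=i$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be the reals, the complex numbers or the quaternions, and let
$\delta=\dim_\R\F$.  The Stiefel manifold $\st$ consists of the $k\times n$
matrices $U$ over $\F$ with $UU^*=I$.  The group $U_k(\F)=V_k(\F^k)$ acts
freely on it by left multiplication, so each finite subgroup
$H\subset U_k(\F)$ gives a closed manifold $\st/H$.  (For $\F=\R$ and
$H=\{\pm1\}^k$ this is the manifold of flags
$W_1\subset\cdots\subset W_k\subset\R^n$ with $\dim W_i=i$, which for $k=1$ is
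$\R P^{n-1}$.)  Write $v(M)$ for the least number of vertices in a simplicial
complex homeomorphic to $M$.  Note that the faces must be determined by their
vertices, so the orbits of the faces in an invariant triangulation of $\st$
usually do not triangulate $\st/H$.

Finding the growth of $v(M)$ along the classical families of manifolds is an
old problem, surveyed in [Lu].  Klee and Novik [KN] triangulated
$S^i\times S^j$ with $2(i+j)+4$ vertices.  For $\R P^d$, the quadratic lower
bound of Arnoux and Marin [AM] long stood against exponential constructions.
Then Adiprasito, Avvakumov and Karasev [AAK] gave a triangulation with
$\exp(O(\sqrt d\log d))$ vertices, and Frick et al.\ [Fr] recently proved that
$\exp(\Omega(\sqrt d))$ are needed.  Govc, Marzantowicz and Pave\v si\'c
[GMP1], [GMP2] and Duan, Marzantowicz and Zhao [DMZ] obtained lower bounds for
other homogeneous spaces from cup products.  For $\st$ with $k$ fixed, the cup
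product bound is linear in $n$.  We know of no earlier subexponential upper
bound for any of the families $\st$ or $\st/H$ with $k\ge2$.  In particular,
it was not known whether Stiefel manifolds behave like products of spheres or
like projective spaces.  We decide this, for Stiefel manifolds and for all of
the quotients above.

\begin{thm}\label{main1}
Let $r=\delta k$ and $m=k+\delta\binom k2$.  For every $n\ge k$ there is a
combinatorial manifold homeomorphic to $\st$ with at most
$$(643\,r^{5/2})^{rm}\,n^m$$
vertices.
\end{thm}

\begin{thm}\label{main2}
For each nontrivial finite subgroup $H\subset U_k(\F)$ there is a constant $C$
such that
$$\frac{1}{2|H|}\,e^{\sqrt{n-k}/17}\ \le\ v(\st/H)\ \le\ e^{C\sqrt n\log n}$$
for all $n>k$.  The upper bound is attained by a combinatorial manifold.
\end{thm}

Section 2 recalls pulling triangulations and the result of [AAK] that we will
use, and it records two lemmas on slices and quotient complexes.  Section 3
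builds a piecewise linear model for $\st$ and proves Theorem \ref{main1}.  In
Section 4 we subdivide this model until its quotient is a simplicial complex.
Section 5 gives the lower bound, by adapting the Morse-theoretic idea of [Fr].

Both constructions exploit the fact that $UU^*$ is a sum of $n$ terms, each
depending on a single column and taking values in a space of dimension $m$.
Replacing each term by a piecewise linear function, in the spirit of Viro's
patchworking [Vi], turns $\st$ into a slice of codimension $m$ in a fan with
$O(n)$ rays.  Such a slice has exponentially many cells, but only $O(n^m)$
vertices.

Our results do not determine the degree of polynomial growth of $v(\st)$.  The
bound in Theorem \ref{main1} is subexponential in the dimension as long as
$k^2\log k=o(n)$, but it does not reach the classical groups, where $k$ is
close to $n$.  Nor do we treat subgroups $H$ of positive dimension, which would
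be needed for Grassmannians.

\section{Fans, pulling triangulations and quotient complexes}

All of our fans are finite and consist of pointed polyhedral cones.  The
\textbf{carrier} of a point is the cone containing it in its relative
interior.  A \textbf{combinatorial manifold} is a simplicial complex whose
underlying polyhedron is a PL manifold.  We begin with a standard fact
(cf.\ [DRS]).

\begin{prop}\label{pull}
Any linear order on the vertices of a polytopal complex determines a
triangulation of it with no new vertices, called the pulling triangulation.
Its restriction to a cell depends only on the order on the vertices of that
cell.
\end{prop}

\begin{lem}\label{slice}
Let $\mathcal K$ be a complete fan with $N$ rays, and let $G$ be a map to
$\R^m$ which is linear on each cone.  If $b\ne0$ and $X=G^{-1}(b)$ is compact,
then the sets $\sigma\cap X$ for $\sigma\in\mathcal K$ form a polytopal
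complex with at most $N^m$ vertices.
\end{lem}

\begin{proof}
Each $\sigma\cap X$ is a bounded intersection of $\sigma$ with an affine
subspace, and its faces are the sets $\tau\cap X$ for faces $\tau$ of $\sigma$.
Thus we have a polytopal complex.  If $x$ is a vertex with carrier $\sigma$,
then $\sigma\cap X=\{x\}$.  The linear map $G|_\sigma$ is therefore injective,
so $1\le\dim\sigma\le m$.  The vertex is determined by $\sigma$, and $\sigma$
is determined by any $\dim\sigma$ linearly independent rays of it.  There are
at most $N^m$ nonempty sets of at most $m$ rays.
\end{proof}

Next we give a condition under which a quotient is a simplicial complex.

\begin{defn}
Let a finite group $H$ act linearly on a polytopal complex, permuting its
cells.  The action is \textbf{separated} if the following holds for all
vertices $x,w$ and all $h\in H$: if $w$ shares a cell with $x$ and also shares
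a cell with $hx$, then $h=1$.
\end{defn}

\begin{lem}\label{quot}
If $H$ has a separated action on a polytopal complex with underlying space
$X$, then $X/H$ has a triangulation whose vertices are the orbits of the
vertices.  It is a combinatorial manifold whenever $X$ is a PL manifold.
\end{lem}

\begin{proof}
Taking $w=x$ shows that the vertices of any cell lie in distinct orbits.  Order
the vertices so that each orbit is consecutive.  Then $H$ preserves the order
within cells, so the pulling triangulation $\Delta$ is $H$-invariant.

Suppose two faces of $\Delta$ have the same set of vertex orbits.  After
translating one of them, they share a vertex $w$.  Each vertex $x$ of the first
has a translate $hx$ in the second, and separation gives $h=1$.  Hence the two
faces coincide, and the orbits of faces form a simplicial complex homeomorphic
to $X/H$.  Separation also shows that each closed vertex star of $\Delta$ maps
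isomorphically onto a closed vertex star of this complex.
\end{proof}

We will make actions separated by means of the following result from
[AAK, Section 3].  Write $[c]=\{1,\dots,c\}$, and for nonempty $A\subseteq[c]$
let $a_A=|A|^{-1/2}\sum_{i\in A}e_i\in\R^c$.

\begin{thm}[Adiprasito--Avvakumov--Karasev]\label{aak}
Partition $[c]$ into $\lceil\sqrt c\,\rceil$ blocks of nearly equal size.  Let
$\mathcal V$ consist of the nonempty sets which meet all blocks, except
possibly one, in at most one element.  If $A,B\in\mathcal V$ are disjoint and
$\langle a_A,\xi\rangle=\langle a_B,\xi\rangle>0$ for some $\xi\in\R^c$, then
$\langle a_D,\xi\rangle>\langle a_A,\xi\rangle$ for some $D\in\mathcal V$.
\end{thm}

\begin{cor}\label{fan}
There is a fan $\mathcal A_c$ subdividing $\R^c_{\ge0}$ whose rays are spanned
by vectors $a_A$ with $|A|\le2\lceil\sqrt c\,\rceil$, and in which
$A\cap B\ne\emptyset$ whenever $a_A$ and $a_B$ span rays of a common cone.
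\end{cor}

\begin{proof}
Let $Q$ be the convex hull of $0$ and the $a_A$ for $A\in\mathcal V$.  Since
$\mathcal V$ contains the singletons, the cones over the faces of $Q$ that
avoid $0$ subdivide the orthant.  Each such face lies in a facet avoiding $0$.
Now apply Theorem \ref{aak} to the outer normal $\xi$ of that facet.
\end{proof}

\section{A piecewise linear model for $\st$}

Before treating the general case, we describe a small model for $V_2(\R^n)$ in
which no approximation is needed.

\begin{examp}
Viewing the two rows of a frame as real and imaginary parts, we identify
$V_2(\R^n)$ with the nonzero solutions of $\sum z_t^2=0$ in $\C^n$, up to
positive scaling.  Cut $\C$ into sectors along the eighth roots of unity.  Let
$F:\C\to\C$ be linear on each sector and agree with $z^2$ at these roots.  Both
$F$ and $z^2$ send each sector homeomorphically onto the same quadrant.  So
$F(z)=\theta(z)^2$ for a homeomorphism $\theta$ with
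$\theta(\lambda z)=\sqrt\lambda\,\theta(z)$ for $\lambda>0$.  Hence
$V_2(\R^n)$ is homeomorphic to the set $\sum F(z_t)=0$ in the join of $n$
octagons.

The octagon vertices have the values $\pm1,\pm i$, so the real and imaginary
equations involve disjoint sets of barycentric coordinates.  Thus each vertex
of the slice is the midpoint of two vertices with opposite values, taken from
different octagons.  Pulling gives a triangulation of $V_2(\R^n)$ with
$8n(n-1)$ vertices.
\end{examp}

Let $\Herm$ be the real vector space of Hermitian $k\times k$ matrices over
$\F$, which has dimension $m$.  We give matrices the inner product
$\langle A,B\rangle=\operatorname{Re}\tr(A^*B)$ and the corresponding norm.
Define $f:\F^k\to\Herm$ by
$$f(y)=yy^*/|y|,\qquad f(0)=0.$$
This map is positively homogeneous of degree one, and $f(hy)=hf(y)h^*$ for
$h\in U_k(\F)$.  Put $\epsilon=1/(20k)$.

\begin{lem}\label{approx}
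There is a complete simplicial fan $\mathcal F$ in $\F^k$ with at most
$(643r^{5/2})^r$ rays, and a map $F:\F^k\to\Herm$ that is linear on each cone,
such that $F-f$ is $\epsilon$-Lipschitz.
\end{lem}

\begin{proof}
Identify $\F^k$ with $\R^r$, and let $M=\lceil320kr^{3/2}\rceil$.  Take the
Freudenthal--Kuhn triangulation of mesh $1/M$ on the boundary of $[-1,1]^r$,
and let $\mathcal F$ be the fan over it.  The number of rays is at most
$(2M+1)^r\le(643r^{5/2})^r$.  Let $F$ be linear on each cone and agree with $f$
at the vertices of the triangulation.

A maximal simplex lies in a hyperplane $y_i=\pm1$.  It has vertices
$v_0,\dots,v_{r-1}$ whose successive differences are the vectors $e_j/M$ with
$j\ne i$, in some order.  In particular, its diameter is at most $\sqrt r/M$.
Applying the product rule to $yy^*$ and $1/|y|$ gives $\|D^2f(y)\|\le8/|y|$,
which is at most $8$ on the simplex.

Let $L$ be the linear map that agrees with $F$ on this simplex.  Fix a point
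$y$ of the simplex and set $T=L-Df(y)$.  For $j\neq i$, the value $Le_j$ is the
average of $Df(\cdot)e_j$ along an edge, so $\|Te_j\|\le8\sqrt r/M$.  Since
$Df(y)y=f(y)$, we also have
$$\|Tv_0\|=\|f(v_0)-f(y)-Df(y)(v_0-y)\|\le4r/M^2.$$
Any unit vector has the form $c_0v_0+\sum_{j\ne i}c_je_j$ with $|c_0|\le1$ and
$|c_j|\le2$.  Therefore $T$ has operator norm at most
$$16(r-1)\sqrt r/M+4r/M^2\le16r^{3/2}/M\le\epsilon.$$
By homogeneity the same bound holds on the cone over the simplex, away from
$0$.  Thus $F-f$ is $\epsilon$-Lipschitz on each cone.  It is continuous, so it
is $\epsilon$-Lipschitz everywhere.
\end{proof}

For the next two propositions, let $F$ be any map that is linear on the cones
of a complete fan and for which $F-f$ is $\epsilon$-Lipschitz.  For a
$k\times n$ matrix $Y$ with columns $y_1,\dots,y_n$, put
$$G(Y)=\sum_{t=1}^nF(y_t),\qquad X=G^{-1}(I).$$

\begin{prop}\label{homeo}
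The set $X$ is homeomorphic to $\st$.  Each $Y\in X$ has rank $k$ and satisfies
$\|\sum_tf(y_t)-I\|\le1/19$.  If $F(hy)=hF(y)h^*$ for all $h$ in a subgroup
$H\subset U_k(\F)$, then $X$ is $H$-invariant and the homeomorphism is
$H$-equivariant.
\end{prop}

\begin{proof}
The substitution $y_t=|z_t|z_t$ is an equivariant homeomorphism of the space of
matrices.  It preserves rank, and it gives $f(y_t)=z_tz_t^*$.  So $X$ is
identified with the set of solutions $Z$ to
\begin{equation}\label{eq}
ZZ^*+E(Z)=I,\qquad\text{where } E(Z)=\sum_t(F-f)(|z_t|z_t).
\end{equation}
We have $\bigl||z|z-|z'|z'\bigr|\le(|z|+|z'|)\,|z-z'|$, so Cauchy--Schwarz
gives
\begin{equation}\label{lip}
\|E(Z)-E(Z')\|\le\epsilon\,(\|Z\|+\|Z'\|)\,\|Z-Z'\|.
\end{equation}
In particular $\|E(Z)\|\le\epsilon\|Z\|^2$.

Let $Z$ solve (\ref{eq}), and set $\eta=\|ZZ^*-I\|$.  Then
$\|Z\|^2\le k+\sqrt k\,\eta$, so $\eta\le(1+\eta)/20$, that is,
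$\eta\le1/19$.  Hence $Z$ has rank $k$.  Its polar decomposition is
$Z=(I+S)U$ with $U\in\st$ and $S\in\Herm$, and $\|S\|\le1/19$ because
$|\sqrt\lambda-1|\le|\lambda-1|$ for $\lambda>0$.

Conversely, fix $U\in\st$.  The matrix $(I+S)U$ solves (\ref{eq}) exactly when
$S$ is a fixed point of
$$\Theta_U(S)=-\tfrac12\bigl(S^2+E((I+S)U)\bigr).$$
On the ball $\|S\|\le1/4$ in $\Herm$ we have
$\|(I+S)U\|=\|I+S\|\le\frac54\sqrt k$.  By (\ref{lip}), on this ball
$$\|\Theta_U(S)\|\le\tfrac12\bigl(\tfrac1{16}+\tfrac5{64}\bigr)<\tfrac14,
\qquad
\|\Theta_U(S)-\Theta_U(S')\|\le\tfrac12\bigl(\tfrac12+\tfrac18\bigr)\|S-S'\|.$$
So $\Theta_U$ has a unique fixed point $S(U)$ in the ball, and $S(U)$ depends
continuously on $U$.  The map $U\mapsto(I+S(U))U$ is then a continuous
bijection from the compact space $\st$ onto the solutions of (\ref{eq}), hence
a homeomorphism.

Under the last hypothesis, $G(hY)=hG(Y)h^*$, so $X$ is invariant.  The inverse
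homeomorphism takes the polar factor $U$ of $Z$, and the polar factor of $hZ$
is $hU$.
\end{proof}

\begin{prop}\label{pl}
The polyhedron $X$ is a PL manifold.
\end{prop}

\begin{proof}
Fix $Y\in X$ and write $g=\sum_tf(y_t)$, so that $\|g-I\|\le1/19$.  Since $Y$
has rank $k$, the linear space $\mathcal L=\{SY:S\in\Herm\}$ has dimension $m$.
We will show that near $Y$ the map $G$ is injective on each translate of
$\mathcal L$.

For $y\ne0$ and $S\in\Herm$, differentiation gives
$$\langle Df(y)Sy,S\rangle=\frac{2|Sy|^2}{|y|}-\frac{(y^*Sy)^2}{|y|^3}
\ge\frac{|Sy|^2}{|y|}.$$
Summing over the nonzero columns of $Y$, we obtain
$$\sum_{y_t\ne0}\langle Df(y_t)Sy_t,S\rangle\ \ge\ \langle S^2,g\rangle
\ \ge\ \tfrac{18}{19}\|S\|^2.$$
By continuity, $Y$ has a convex open neighborhood $O$ such that
$$\sum_{y_t\ne0}\langle Df(y'_t)Sy_t,S\rangle\ge\tfrac12\|S\|^2
\qquad\text{for all $Y'\in O$ and $S\in\Herm$.}$$

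Suppose $Y'$ and $Y''=Y'+SY$ both lie in $O$.  They agree in each column where
$y_t=0$.  Integrating along the segment between them shows
$$\Bigl\langle\sum_tf(y''_t)-\sum_tf(y'_t),\,S\Bigr\rangle\ge\tfrac12\|S\|^2.$$
Replacing $f$ by $F$ changes the first argument by a matrix of norm at most
$$\epsilon\sum_t|Sy_t|\le\epsilon\|S\|\sum_t|y_t|=\epsilon\|S\|\tr g
\le\tfrac1{19}\|S\|.$$
Hence $G(Y'')\ne G(Y')$ unless $S=0$.

Let $\pi$ be the linear quotient map with kernel $\mathcal L$.  We have shown
that $(G,\pi)$ is an injective PL map from $O$ to a vector space of the same
dimension.  By invariance of domain it is a PL homeomorphism onto an open set.
It carries $X\cap O$ onto an open subset of an affine subspace, which gives a
PL chart at $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $F$ and $\mathcal F$ from Lemma \ref{approx}.  The map $G$ is linear on
the cones of the product fan $\mathcal F^n$, which has at most
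$n(643r^{5/2})^r$ rays.  By Propositions \ref{homeo} and \ref{pl}, $X$ is a
compact PL manifold homeomorphic to $\st$.  Lemma \ref{slice} makes it a
polytopal complex with at most $(643r^{5/2})^{rm}n^m$ vertices, and we
triangulate it by Proposition \ref{pull}.
\end{proof}

\begin{qn}
Is $v(\st)$ linear in $n$ for each fixed $k$?  Is it at least bounded by a
polynomial whose degree does not depend on $k$?
\end{qn}

\section{Triangulating $\st/H$}

Throughout this section $H\subset U_k(\F)$ is a fixed finite group.  We first
make the model equivariant.  Replace the map $F$ of Lemma \ref{approx} by the
average
$$y\mapsto\frac1{|H|}\sum_{h\in H}h^*F(hy)h.$$
Then $F-f$ is still $\epsilon$-Lipschitz, and now $F(hy)=hF(y)h^*$.  Replace
$\mathcal F$ by the barycentric subdivision of the common refinement of its
$H$-translates, using the sum of the unit generators of each cone as its
barycenter.  The new fan is simplicial and $H$-invariant, and $F$ is linear on
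its cones.  Let $R$ be the set of unit vectors spanning its rays.  Because the
subdivision is barycentric, distinct elements of $R$ in a common cone lie in
distinct $H$-orbits.  None of this depends on $n$.  By Propositions
\ref{homeo} and \ref{pl}, $X$ is a PL manifold and $X/H$ is homeomorphic to
$\st/H$.

\begin{examp}
For $\F=\R$ and $k=1$ we have $F(y)=|y|$, and $X$ is the boundary of the
cross-polytope.  The action of $H=\{\pm1\}$ is not separated for $n\ge2$, since
$e_2$ is adjacent to both $e_1$ and $-e_1$.  Subdivide each orthant by a copy
of $\mathcal A_n$.  Two vertices in a common cell then share a nonzero
coordinate, with the same sign, so the action becomes separated.  This is
essentially the construction of [AAK].
\end{examp}

For $k>1$, a shared ray of $\mathcal F^n$ is not enough, since it may be fixed
by a nontrivial element of $H$.  We therefore make a preliminary subdivision
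whose rays involve several columns at once.

\begin{lem}\label{colored}
There is an $H$-invariant simplicial fan $\mathcal K$ subdividing
$\mathcal F^n$, with an $H$-invariant set of at most $(n+1)^{|R|}$ generators,
one on each ray, having the following properties.
\begin{enumerate}
\item The generators have an $H$-invariant coloring by $[n|R|]$ such that the
generators of any one cone receive distinct colors.
\item The carrier of each point of $X$ has a generator with trivial stabilizer.
\end{enumerate}
\end{lem}

\begin{proof}
For $\rho\in R$ and $t\in[n]$, let $\rho_t$ be the matrix with $t$-th column
$\rho$ and all other columns zero.  Each matrix $Y$ has a unique expression
$\sum p_{\rho t}\rho_t$ with $p\ge0$ supported on the generators of a cone of
$\mathcal F^n$.  Thus we may regard $\mathcal F^n$ as a union of faces of the
orthant $\R_{\ge0}^{R\times[n]}$.

We triangulate this orthant as an order cone (cf.\ [St]).  For a nonzero
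function $\tau:R\to\{0,\dots,n\}$, let $e_\tau$ be the array with a $1$ in
position $(\rho,\tau(\rho))$ for each $\rho$ with $\tau(\rho)>0$, and with
zeros elsewhere.  In the coordinates $q_{\rho t}=\sum_{t'\ge t}p_{\rho t'}$,
the array $e_\tau$ is the indicator function of
$\{(\rho,t):t\le\tau(\rho)\}$.  Decomposing $q$ by its level sets shows that
each $p\ge0$ is uniquely a positive combination of arrays
$e_{\tau_1},\dots,e_{\tau_j}$ with $\tau_1<\cdots<\tau_j$ in the coordinatewise
order.  So the chains index a simplicial fan subdividing the orthant.  The
arrays $e_{\tau_i}$ are nonnegative, so they are supported within the support
of $p$.  Hence this fan restricts to a subdivision $\mathcal K$ of
$\mathcal F^n$, and $\mathcal K$ is $H$-invariant.

Give $e_\tau$ the color $\sum_\rho\tau(\rho)$.  This is $H$-invariant and
increases strictly along chains, which proves (1).

For (2), let $Y\in X$ and let $\tau$ be the largest element of its chain.  Then
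$\tau(\rho)>0$ exactly when $p_{\rho t}>0$ for some $t$.  Suppose $h$ fixes
$e_\tau$, and let $\tau(\rho)>0$.  Then $\tau(h\rho)=\tau(\rho)$, so $\rho$ and
$h\rho$ both occur in the same column of $Y$.  They therefore lie in a common
cone of $\mathcal F$, which forces $h\rho=\rho$.  It follows that $hY=Y$.
Since $Y$ has rank $k$, we conclude that $h=1$.
\end{proof}

\begin{prop}\label{upper}
There is a combinatorial manifold homeomorphic to $\st/H$ with at most
$(n+1)^{|R|sm}$ vertices, where $s=2\lceil\sqrt{n|R|}\,\rceil$.
\end{prop}

\begin{proof}
Put $c=n|R|$, and call a generator of $\mathcal K$ free if it has trivial
stabilizer.  Write each cone of $\mathcal K$ as $\sigma_0+\sigma_1$, where
$\sigma_0$ is spanned by its free generators and $\sigma_1$ by the others.  The
coloring identifies $\sigma_0$ with a face of $\R^c_{\ge0}$.  Subdivide
$\sigma_0$ by the restriction of the fan $\mathcal A_c$ of Corollary \ref{fan},
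and add the faces of $\sigma_1$ to the resulting cones.  These subdivisions
agree on common faces and are permuted by $H$, so they form an $H$-invariant
fan $\mathcal K'$.

Each ray of $\mathcal K'$ is spanned either by a generator that is not free, or
by the sum of a set $\alpha$ of at most $s$ free generators lying in a common
cone of $\mathcal K$.  In the latter case we call it the ray $\alpha$.  So
$\mathcal K'$ has at most $(n+1)^{|R|s}$ rays.  By Lemma \ref{slice}, it makes
$X$ into a polytopal complex with at most $(n+1)^{|R|sm}$ vertices.  By Lemma
\ref{quot}, it remains to check that the action of $H$ on this complex is
separated.

Suppose the vertex $w$ shares a cell with $x$ and shares a cell with $hx$.  By
Lemma \ref{colored}(2), the carriers of $x$ and $w$ in $\mathcal K'$ have rays
$\alpha$ and $\beta$, respectively, consisting of free generators.  These two
rays lie in a common cone of $\mathcal K'$.  By Corollary \ref{fan}, some
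$e\in\alpha$ and $e'\in\beta$ have the same color.  Since $e$ and $e'$ lie in a
common cone of $\mathcal K$, they are equal.  The rays $h\alpha$ and $\beta$
also lie in a common cone, and $he\in h\alpha$ has the same color as $e'$.
Hence $he=e'=e$.  As $e$ is free, $h=1$.
\end{proof}

Since $|R|$ and $m$ do not depend on $n$, this proves the upper bound in
Theorem \ref{main2}.

\section{The lower bound for nontrivial quotients}

We now show that no triangulation of $\st/H$ can be much smaller.  The idea of
bounding Morse indices by a trace estimate on a Hessian comes from the work of
Frick et al.\ [Fr] on free involutions.  We need a version for cyclic groups of
any prime order, so we give the argument in full.

\begin{prop}\label{morse}
Let $\Delta$ be a simplicial complex with $N$ vertices, let $p$ be a prime, and
let $\tilde\Delta\to\Delta$ be a regular covering with group $\Z/p$.  If
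$\tilde\Delta$ is $(d-1)$-connected, where $d\ge1$, then $d\le288\log^2(3N)$.
\end{prop}

\begin{proof}
Let $h$ generate the group, let $\omega=e^{2\pi i/p}$, and choose lifts
$v_1,\dots,v_N$ of the vertices.  Map $\tilde\Delta$ to $\C^N$ by sending
$h^av_j$ to $\omega^ae_j$ and extending linearly on faces.  This map is
equivariant when $h$ acts on $\C^N$ by the scalar $\omega$.

Define a Hermitian matrix $A$ as follows.  Set $A_{jj}=1$.  For $j\ne l$, set
$A_{jl}=\omega^{-a}$ if $v_j$ is adjacent to $h^av_l$, and set $A_{jl}=0$ if
there is no such $a$.  There is at most one such $a$ modulo $p$, because
$\Delta$ is a simplicial complex.  Each point $x$ in the image of
$\tilde\Delta$ satisfies $\sum|x_j|=1$ and $x^*Ax=1$.

Put $\beta=2\arsinh N$, and define
$$\phi(u)=\frac1\beta\int_0^u\arsinh(Ns)\,ds,\qquad
d_j=\sqrt{|x_j|^2+N^{-2}},\qquad\lambda(x)=\sum_jd_j.$$
Choose a smooth, convex, nondecreasing function $\chi$ with $\chi(u)=0$ for
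$u\le2$ and $\chi(u)\ge u^2$ for $u\ge3$.  The function
$$\Psi(x)=x^*Ax-\sum_j\phi(|x_j|)-\chi(\lambda(x))$$
is $\Z/p$-invariant, and it is smooth because $\phi$ is even and analytic.  On
the image of $\tilde\Delta$ we have $\lambda\le2$ and
$\sum\phi(|x_j|)\le\frac12$, so $\Psi\ge\frac12$ there.  On the other hand
$\Psi(0)=0$.  Also $\Psi\le0$ wherever $\lambda\ge3$, since
$x^*Ax\le\lambda^2$.  Choose a regular value $b\in(0,\frac12)$.  Then
$\Omega=\{\Psi\ge b\}$ is a compact manifold with boundary, $\Z/p$ acts freely
on it, and it receives an equivariant map from $\tilde\Delta$.

Next we estimate the Hessian of $\Psi$ at a point of $\Omega$.  We have
$\phi''(|x_j|)=1/(\beta d_j)$, and $\phi'(u)/u\ge\phi''(u)$ because $\phi'$ is
concave for $u\ge0$.  Moreover, $\chi\circ\lambda$ is convex.  With
$D=\operatorname{diag}(d_j)$, it follows that the Hessian evaluated on the
vector $D^{1/2}\xi$ is at most
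$$2\,\xi^*D^{1/2}AD^{1/2}\xi-|\xi|^2/\beta.$$
The squares of the eigenvalues of $D^{1/2}AD^{1/2}$ sum to at most
$\sum_{j,l}d_jd_l=\lambda^2\le9$.  So at most $36\beta^2$ of these eigenvalues
are at least $1/(2\beta)$.  Hence the Hessian is negative definite on a real
subspace of codimension at most $72\beta^2$.

Since $\Omega$ is compact, this property survives a small $C^2$ perturbation.
We may thus perturb $-\Psi$, away from the boundary, to a Morse function on
$\Omega/(\Z/p)$ with all indices at most $72\beta^2$.  It attains its maximum
along the boundary, so $\Omega/(\Z/p)$ has the homotopy type of a CW complex of
dimension at most $72\beta^2$ (cf.\ [Mi]).

The classifying map $\Delta\to B(\Z/p)$ factors up to homotopy through
$\Omega/(\Z/p)$.  Since $\tilde\Delta$ is $(d-1)$-connected, this map is
injective on $H^d(B(\Z/p);\Z/p)$, which is nonzero.  Therefore
$d\le72\beta^2\le288\log^2(3N)$.
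\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bound is Proposition \ref{upper}.  For the lower bound, choose a
subgroup $P\subset H$ of prime order.  A triangulation of $\st/H$ with $N_0$
vertices lifts to a triangulation of $\st/P$ with $N\le|H|N_0/2$ vertices.  The
Stiefel manifold $\st$ is $(n-k-1)$-connected, so Proposition \ref{morse} gives
$$n-k\le288\log^2(3N)\le17^2\log^2(2|H|N_0).$$
This is the claimed inequality.
\end{proof}

\begin{qn}
Does $v(\st/H)=\exp(n^{1/2+o(1)})$ hold for every nontrivial closed subgroup
$H\subset U_k(\F)$?  Taking $H=U_k(\F)$ would give the growth exponent for all
Grassmannians of fixed rank.
\end{qn}

\end{document}
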